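# Doubly Robust Two-Way Fixed Effects Estimation for Every Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reshaped inverse propensity weighted estimator of Arkhangelsky, Imbens, Lei and Luo is consistent for a weighted average treatment effect if either an assignment model or the two-way fixed effects model is correct. It requires a set of treatment paths open to every unit, and a solution of a quadratic system that may have none. We remove both requirements by adding one correction term to the fixed effects regression. For every design, sample size and choice of time weights, with no overlap assumption, we determine the minimax risk up to constants and attain it. This yields a necessary and sufficient condition for a doubly robust estimator to exist. In regular designs the estimator needs only two-period treatment probabilities, and a version of it attains the exact asymptotic minimax variance. The results extend to dynamic effects that vary over units and periods.

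## 1. Introduction

The two-way fixed effects (TWFE) regression
$$Y_{it}=\alpha_i+\lambda_t+\tau W_{it}+\epsilon_{it}\tag{1.1}$$
is usually defended on one of two grounds. Either it describes the outcomes well, or the treatment paths $W_i=(W_{i1},\dots,W_{iT})$ are assigned at random in a way the analyst understands. Arkhangelsky, Imbens, Lei and Luo (2021, henceforth AILL) showed that one estimator can rely on whichever is true.

Their reshaped inverse propensity weighted (RIPW) estimator fits (1.1) with unit weights $\Pi(W_i)/\hat\pi_i(W_i)$. Here $\hat\pi_i$ is the postulated law of $W_i$ and $\Pi$ is a distribution chosen by the analyst. The target is the doubly average treatment effect (DATE) $\tau^*=n^{-1}\sum_{i,t}\xi_t\tau_{it}$, for given time weights $\xi$. Their Theorems 2.1 and 3.1 bound the bias by the product of the errors in the two models.

These theorems have two hypotheses on the design. A common set of paths must have probability bounded below for every unit, and $\Pi$ must solve a quadratic system, the DATE equation. That equation can be unsolvable in simple designs. Under three-period staggered adoption it has no solution when $\min(\xi_1,\xi_3)>3\xi_2$, and in other designs it has none for equal weights (Section 5). AILL give no efficiency guarantee, and they leave time-varying dynamic effects open.

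In this paper we determine when doubly robust estimation of the DATE is possible and how accurate it can be. Section 2 introduces an augmented TWFE estimator whose weights solve a linear equation, and solves that equation for all designs. Section 3 contains the main result. Suppose the assignment probabilities have relative error at most $a$ and the outcome model has error at most $b$. For arbitrary $\hat\pi_1,\dots,\hat\pi_n$, the minimax mean squared error is, up to constants,
$$\omega_0^2+\omega(b)^2+a^2b^2 .\tag{1.2}$$
Here $\omega_0^2$ is the risk when the outcome model is correct, and $\omega(b)$ is the value of an explicit convex program. A doubly robust estimator exists if and only if $\omega(1)\to0$. Section 3 also covers dependent units, confidence intervals and efficiency. Section 4 treats dynamic effects, and Section 5 compares our estimator with RIPW.

Besides AILL, the closest work is Arkhangelsky and Imbens (2022). They use linear balancing constraints to identify a convex combination of effects under either of two models. Kennedy-Shaffer (2024) uses linear equations to target prespecified effects under parallel trends. Sant'Anna and Zhao (2020) maintain conditional parallel trends in both of their models. Wang and Xu (2026) study a different form of robustness, to feedback and latent confounding in long panels.

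Our construction has cross-sectional precedents. Augmentation goes back to Robins, Rotnitzky and Zhao (1994). Weights built from the mean and inverse covariance of the treatment appear in Graham and Pinto (2022); see also Hirshberg and Wager (2021), and Chamberlain (1992) for panels with random coefficients. The quantity $\omega(b)$ is a modulus of continuity in the sense of Donoho (1994). Armstrong and Kolesár (2021) and Mou, Ding, Wainwright and Bartlett (2023) use such moduli for treatment effects under limited overlap. Our lower bound of order $a^2b^2$ follows the mixture arguments of Balakrishnan, Kennedy and Wasserman (2023) and Jin and Syrgkanis (2024). Our contribution is the solution of the panel problem, including the fact that the product term in (1.2) does not deteriorate as overlap vanishes.

We write $\|\cdot\|$ for the Euclidean and operator norms, $M^+$ for the pseudoinverse, $\mathbf e_t$ for a coordinate vector, and $J=I-\mathbf 1\mathbf 1^\top/T$. The number of periods $T\ge2$ is fixed. The positive constants $c,C$ depend only on $T$, the regression specification and the bounds in the hypotheses. Proofs are in the Appendix.

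## 2. Augmented TWFE Estimator With Known Assignment Mechanisms

### 2.1 Framework and estimand

Unit $i$ has potential outcomes $Y_i(0),Y_i(1)\in\mathbb R^T$ and a treatment path $W_i\in\{0,1\}^T$ with law $\pi_i$. Units need not be identically distributed, and covariates are held fixed. We maintain AILL's mean ignorability assumption,
$$\mathbb E[(Y_i(0),Y_i(1))\mid W_i]=\mathbb E[(Y_i(0),Y_i(1))].$$
Let $\tau_i=\mathbb E[Y_i(1)-Y_i(0)]$. The target is $\tau^*=n^{-1}\sum_i\xi^\top\tau_i$, where $\xi\ge0$ and $\mathbf 1^\top\xi=1$.

The analyst postulates designs $\hat\pi_i$, and $\hat{\mathbb E}_i$ denotes expectation under $\hat\pi_i$. A known mechanism is the case $\hat\pi_i=\pi_i$. AILL also subtract a regression adjustment from the outcomes, normalized to leave $\tau^*$ unchanged. We let $Y_i$ denote the adjusted outcome. As in their main theorems, the adjustment and $\hat\pi_i$ are independent of the sample, and we treat them as fixed.

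With $Z(w)=\operatorname{diag}(w)$, mean ignorability gives
$$\mathbb E[Y_i\mid W_i=w]=\alpha_i\mathbf 1+\mu_i+Z(w)\tau_i,\qquad \mu_i\perp\mathbf 1.\tag{2.1}$$
Conversely, every law satisfying (2.1) arises from such potential outcomes: add the same residual to both means. Put
$$\theta_i=(\mu_i,\tau_i),\qquad \bar\xi=(0,\xi),\qquad A(w)=J[\,I,\ Z(w)\,],\qquad A_i=A(W_i).$$
Then
$$JY_i=A_i\theta_i+\epsilon_i,\qquad \mathbb E[\epsilon_i\mid W_i]=0,\qquad \tau^*=\frac1n\sum_i\bar\xi^\top\theta_i .\tag{2.2}$$

The *outcome model* says that $\theta_i$ is the same for all units and that $\tau_i$ lies in a chosen subspace $\mathcal F$. The choice $\mathcal F=\operatorname{span}(\mathbf 1)$ gives (1.1). The choice $\mathcal F=\mathbb R^T$ allows a separate effect in each period.

Let the columns of $L$ be an orthonormal basis of $\mathbf 1^\perp\times\mathcal F$, so that the outcome model reads $\theta_i=L\phi$. Write $X(w)=A(w)L$, $X_i=X(W_i)$ and $\ell=L^\top\bar\xi$.

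### 2.2 The augmented estimator

We first fit the TWFE regression, with a unit ridge penalty so that it is always defined:
$$\check\phi=N^{-1}\sum_iX_i^\top Y_i,\qquad N=I+\sum_iX_i^\top X_i .$$
Given weight functions $g_i:\{0,1\}^T\to\mathbf 1^\perp$, the *augmented TWFE estimator* is
$$\hat\tau=\ell^\top\check\phi+\frac1n\sum_i g_i(W_i)^\top(Y_i-X_i\check\phi).\tag{2.3}$$
Since $g_i\perp\mathbf 1$, the unit fixed effects cancel and are never estimated.

### 2.3 A linear DATE equation

The correction in (2.3) removes the bias of the regression under the postulated design if
$$\hat{\mathbb E}_i[g_i(W)]=0,\qquad \hat{\mathbb E}_i[Z(W)^\top g_i(W)]=\xi .\tag{2.4}$$
Define
$$D_i(w)=J\{Z(w)-\hat{\mathbb E}_iZ(W)\},\qquad K_i=\hat{\mathbb E}_i[D_i^\top D_i].$$
If $\Sigma_i$ is the covariance matrix of $W$ under $\hat\pi_i$ and $\Sigma_i^{\rm d}$ is its diagonal part, then $K_i=\Sigma_i^{\rm d}-\Sigma_i/T$.

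**Theorem 2.1.** *Let $\mathbb S_i$ be the support of $\hat\pi_i$. The following are equivalent.*

*(i) Equation (2.4) has a solution.*

*(ii) $\xi\in\operatorname{range}(K_i)$.*

*(iii) $\xi_t=0$ for each period in which all paths in $\mathbb S_i$ agree and, if $\mathbb S_i=\{w,\mathbf 1-w\}$, also $\xi^\top w=1/2$.*

*When they hold, one solution is*
$$g_i(w)=D_i(w)K_i^+\xi .\tag{2.5}$$

The first part of (iii) is needed for identification by any design-based method. So there is just one further obstruction, a design consisting of two complementary paths.

### 2.4 Discussion

Let $D_\Pi$ and $K_\Pi$ be the matrices above for a distribution $\Pi$. AILL's DATE equation says that $K_\Pi\mathbf 1$ is a positive multiple of $\xi$. We need only $K_\Pi v=\xi$ for some vector $v$. Indeed, if $\Pi$ is supported in $\mathbb S_i$, then
$$g_i(w)=\frac{\Pi(w)}{\hat\pi_i(w)}D_\Pi(w)v\tag{2.6}$$
solves (2.4), with $g_i=0$ off the support of $\Pi$. The population weights of RIPW are the case $v\propto\mathbf 1$.

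The solution (2.5) involves no inverse path probability and no common support. It is bounded under the following condition.

**Condition R.** For every $i$, $\xi\in\operatorname{range}(K_i)$ and the nonzero eigenvalues of $K_i$ are at least $c$.

For example, it suffices that $c\le\hat{\mathbb E}_iW_t\le1-c$ for all $t$ and that the correlation matrix of $W$ have largest eigenvalue at most $(1-c)T$.

## 3. Augmented TWFE Estimator With Unknown Assignment Mechanisms

### 3.1 Consistency and inference

We measure the errors of the two models by
$$r_i=\mathbb E[A_i^\top g_i(W_i)]-\bar\xi,\qquad \bar\delta_\pi^2=\frac1n\sum_i\|r_i\|^2,\qquad \bar\delta_y^2=\min_\phi\frac1n\sum_i\|\theta_i-L\phi\|^2 .$$
If $g_i$ solves (2.4) and $\hat\pi_i=\pi_i$, then $r_i=0$. Let $\rho_{ij}$ be the maximal correlation between the data of units $i$ and $j$. For inference, define
$$\Delta=\ell-\frac1n\sum_iX_i^\top g_i(W_i),\qquad \hat{\mathcal V}_i=\{g_i(W_i)+nX_iN^{-1}\Delta\}^\top(Y_i-X_i\check\phi),$$
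and let $\hat\sigma^2$ be the sample variance of the $\hat{\mathcal V}_i$.

**Theorem 3.1.** *Suppose that $\|g_i(w)\|$, $\|\theta_i\|$ and $\mathbb E\|\epsilon_i\|^2$ are uniformly bounded. Suppose also that $\bar H=n^{-1}\sum_i\mathbb E[X_i^\top X_i]\succeq cI$ and that $n^{-2}\sum_{i,j}\rho_{ij}=O(n^{-q})$ for some $q\in(0,1]$. Then*
$$\hat\tau-\tau^*=O_{\mathbb P}(\bar\delta_\pi\bar\delta_y+n^{-q/2}).$$
*Suppose further that units are independent, $\mathbb E\|\epsilon_i\|^4\le C$, $\bar\delta_\pi\bar\delta_y=o(n^{-1/2})$, and $n^{-1}\sum_i\operatorname{Var}(\mathcal V_i)\ge c$ for the population scores $\mathcal V_i$ in (A.3). Then $\hat\tau\pm z_{1-\alpha/2}\hat\sigma/\sqrt n$ has asymptotic coverage at least $1-\alpha$.*

This gives the rate in AILL's Theorem 3.1 without the DATE equation. To see this, assume their moment, dependence and overlap conditions, with common set of paths $\mathbb S^*$. Take $\mathcal F=\operatorname{span}(\mathbf 1)$ and the weights (2.6), with $\Pi$ uniform on $\mathbb S^*$. These weights exist for every $\xi$ satisfying (iii) on $\mathbb S^*$.

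The set $\mathbb S^*$ contains two paths whose difference is not constant, so $\bar H\succeq cI$. Moreover $\|r_i\|\le C\sum_{w\in\mathbb S^*}|\pi_i(w)-\hat\pi_i(w)|$. Hence $\bar\delta_\pi$ and $\bar\delta_y$ are at most constant multiples of AILL's error measures.

The weights (2.5) require less of the assignment model. Under Condition R, $A(w)^\top g_i(w)$ is a quadratic polynomial in $w$ with bounded coefficients, so
$$\|r_i\|\le C\max_{s,t}\big|\mathbb E[W_{is}W_{it}]-\hat{\mathbb E}_i[W_sW_t]\big| .\tag{3.1}$$
Thus only one- and two-period treatment probabilities must be modelled correctly.

One-period probabilities would not be enough. AILL show by simulation that averaging period-by-period augmented estimators is not doubly robust. The next result shows that no other use of those probabilities can succeed in general.

**Proposition 3.1.** *Let $T=2$, with independent units, bounded outcomes and all path probabilities at least $1/8$. No estimator is consistent for $\tau^*$ both whenever $\mathbb P(W_{it}=1)=1/2$ for all $i,t$ and whenever (1.1) holds.*

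### 3.2 Minimax risk for arbitrary designs

We now drop all conditions on $\hat\pi_1,\dots,\hat\pi_n$. For $a\in[0,1/2]$ and $b\in[0,1]$, let $\mathcal P(a,b)$ be the set of laws with independent units that satisfy (2.1) and

- $|\pi_i(w)-\hat\pi_i(w)|\le a\,\hat\pi_i(w)$ for all $i$ and $w$;
- $\theta_i=L\phi+u_i$, with $\|\phi\|\le1$ and $\|u_i\|\le b$ for all $i$;
- $\operatorname{Var}(\epsilon_i\mid W_i)\preceq I$ for all $i$.

The fixed effects $\alpha_i$ are unrestricted. Define
$$\omega_0(\pi)^2=\ell^\top\Big(I+\sum_i\mathbb E_{\pi_i}[X^\top X]\Big)^{-1}\ell,\qquad \omega_0=\omega_0(\hat\pi),$$
and
$$\omega(b)=\max\Big\{\frac1n\sum_i\xi^\top\nu_i:\ \|\nu_i\|\le b\text{ for all }i,\ \ \sum_i\nu_i^\top K_i\nu_i\le1\Big\}.\tag{3.2}$$

For $b>0$ this convex program is strictly feasible. So at a maximizer there are Lagrange multipliers $\eta_0,\dots,\eta_n\ge0$ with $\xi/n=\eta_0K_i\nu_i+\eta_i\nu_i$. We use the weights
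$$g_i(w)=D_i(w)(K_i+\kappa_iI)^+\xi,\qquad \kappa_i=\eta_i/\eta_0,\tag{3.3}$$
and set $g_i=0$ if $\eta_0=0$ or $b=0$. They do not depend on $a$.

**Theorem 3.2 (main result).** *There are constants $c,C$, depending only on $T$ and $\mathcal F$, such that for all $n$, $\xi$, $a$, $b$ and $\hat\pi_1,\dots,\hat\pi_n$,*
$$c\{\omega_0^2+\omega(b)^2+a^2b^2\}\le\inf_{\tilde\tau}\sup_{\mathcal P(a,b)}\mathbb E(\tilde\tau-\tau^*)^2\le C\{\omega_0^2+\omega(b)^2+a^2b^2\}.$$
*The infimum is over all estimators. The upper bound is attained by (2.3) with the weights (3.3).*

In particular, the product rate cannot be improved in any design. It also holds in every design, however large the weights become.

The theorem leads to an exact criterion for double robustness. Given a sequence of postulated designs, consider two families of sequences of laws.

- **Correct design.** The laws belong to $\mathcal P(0,1)$.
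- **Correct outcome model.** The laws satisfy the conditions of $\mathcal P(a,0)$, except that the $\pi_i$ are arbitrary subject to $\omega_0(\pi)\to0$.

By Theorem 3.2, the restriction $\omega_0(\pi)\to0$ would be needed even if the $\pi_i$ were known. Call an estimator *doubly robust* if it is consistent along every sequence in both families.

**Theorem 3.3.** *A doubly robust estimator exists if and only if $\omega(1)\to0$. If $\omega_0\to0$, this remains true when both families are restricted to outcomes with uniformly bounded second moments.*

For example, suppose all $\hat\pi_i$ have the same support and are at least $c$ on it. If condition (iii) of Theorem 2.1 holds, then Condition R holds and $\omega(1)=O(n^{-1/2})$. If it fails, a common null vector of the $K_i$ keeps $\omega(1)$ bounded away from zero. So (iii) is necessary and sufficient for double robustness, whatever the form of the estimator.

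### 3.3 Efficiency

Under Condition R we can find the exact constant, allowing heteroskedasticity and serial correlation. Let $Q_i(w)$ be symmetric matrices with $cJ\preceq Q_i(w)\preceq CJ$. Let $\mathcal P^Q(a,b)$ be $\mathcal P(a,b)$ with the variance bound replaced by $\operatorname{Var}(\epsilon_i\mid W_i)\preceq Q_i(W_i)^+$. Define
$$M_i=(\hat{\mathbb E}_iQ_i)^+\hat{\mathbb E}_i[Q_iZ],\qquad D_i^Q(w)=JZ(w)-M_i,\qquad K_i^Q=\hat{\mathbb E}_i[D_i^{Q\top}Q_iD_i^Q],$$
and
$$g_i(w)=Q_i(w)D_i^Q(w)(K_i^Q)^+\xi,\qquad V_n=\frac1n\sum_i\xi^\top(K_i^Q)^+\xi .\tag{3.4}$$
For $Q_i=J$ these are the weights (2.5).

**Theorem 3.4.** *Assume Condition R and $n^{-1}\sum_i\hat{\mathbb E}_i[X^\top X]\succeq cI$. If $b_n\to0$, $\sqrt n\,b_n\to\infty$ and $\sqrt n\,a_nb_n\to0$, then*
$$\inf_{\tilde\tau}\sup_{\mathcal P^Q(a_n,b_n)}n\,\mathbb E(\tilde\tau-\tau^*)^2=V_n+o(1).$$
*The estimator (2.3) with the weights (3.4) attains this value.*

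The weights (3.4) solve (2.4) for every choice of $Q_i$, so a wrong covariance model does not affect double robustness. The bound is the same when $a_n=0$. Thus, with unrestricted fixed effects, double robustness costs nothing to first order relative to the best estimator that knows the design.

## 4. Event Study Specifications

Let potential outcomes now depend on the whole path, with
$$\mathbb E[Y_i(w)\mid W_i]=\alpha_i\mathbf 1+\mu_i+Z(w)\tau_i .$$
Here $Z(w)$ is any known $T\times k$ matrix, $\tau_i\in\mathbb R^k$ and $\mathcal F\subseteq\mathbb R^k$. The weights $\xi\in\mathbb R^k$ satisfy $\sum_j|\xi_j|=1$.

**Theorem 4.1.** *In this model, (i) and (ii) of Theorem 2.1 are equivalent, (2.5) solves (2.4) when they hold, and Theorems 3.1–3.4 are valid. The constants also depend on $Z$.*

Taking the columns of $Z(w)$ to be $w_{t-l}\mathbf e_t$, for $0\le l\le p$ and $l<t\le T$, allows effects to vary freely with unit, period and lag. This is the case left open in Section 4 of AILL. Since $Z(w)$ is linear in $w$, the bound (3.1) still holds.

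Under staggered adoption we may instead take one column for each cohort and each of its treated periods. Suppose each unit can be never treated or belong to any of the cohorts, and all cohorts adopt after period 1. If $K_iv=0$, comparison with the never-treated path shows that each $Z(w)v$ is a constant vector. Its first entry is zero, so $v=0$. Hence (2.4) is solvable for every combination of cohort-period effects.

## 5. Numerical Examples

Consider staggered adoption with $T=3$. If $\Pi$ gives probabilities $x_0,\dots,x_3$ to the paths $000,001,011,111$, then
$$3K_\Pi\mathbf 1=\big(x_3(x_1+2x_2),\ \ (x_0+x_1)x_2+(x_2+x_3)x_1,\ \ x_0(2x_1+x_2)\big).$$
If $x_2\ge x_1$, the third entry is at most three times the second. Otherwise the first entry is. So AILL's DATE equation forces $\min(\xi_1,\xi_3)\le3\xi_2$, whereas (2.4) is solvable for every $\xi$.

Suppose the four paths are equally likely, (1.1) holds, and the errors are independent with unit variance. Then
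$$K_i=\frac1{48}\begin{pmatrix}6&-2&-1\\-2&8&-2\\-1&-2&6\end{pmatrix}.$$
The asymptotic variances $\hat{\mathbb E}_i\|g_i\|^2$ are as follows. The first row uses AILL's choice $\Pi=(1/3,1/6,1/6,1/3)$.

| $\xi$ | RIPW | Augmented TWFE |
|---|---|---|
| $(1/3,1/3,1/3)$ | $44/9$ | $29/6$ |
| $(0,1,0)$ | $12$ | $15/2$ |
| $(1/2,0,1/2)$ | no solution | $6$ |

The gain can be arbitrarily large. For $\xi=(0,1,0)$ the DATE equation forces $x_0=x_3=0$, and RIPW has variance $\frac32\{\hat\pi(001)^{-1}+\hat\pi(011)^{-1}\}$. This diverges as $\hat\pi(001)\to0$ with the other paths equally likely, while $V_n$ stays bounded.

RIPW can also fail for equal weights. On the paths $10011$, $01100$, $01010$, the first two entries of $K_\Pi\mathbf 1$ are $\frac45\operatorname{Var}_\Pi(W_1)$ and $\frac65\operatorname{Var}_\Pi(W_1)$. They cannot be equal and positive. Condition (iii) nevertheless holds for every $\xi$.

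## 6. Conclusion

A linear correction to the TWFE regression gives a doubly robust estimator whenever one exists. It is minimax up to constants in every design, and asymptotically efficient in regular designs. The constants depend on $T$, and we do not treat long panels. The optimality results assume independent units and errors bounded uniformly over units. The exact constant is established only under the conditions of Theorem 3.4.

## Appendix A. Statistical Properties of the Augmented Estimator

Except for condition (iii) of Theorem 2.1 and Proposition 3.1, all proofs are written for a general $Z(w)$. They therefore also prove Theorem 4.1. We write $g_i$ for $g_i(W_i)$ when no confusion arises.

### A.1 Preliminaries

Whenever $\theta_i=L\phi+u_i$, equations (2.2) and (2.3) give
$$\hat\tau-\tau^*=U+\Delta^\top(\check\phi-\phi),\qquad U=\frac1n\sum_i\{g_i^\top(A_iu_i+\epsilon_i)-\bar\xi^\top u_i\},\tag{A.1}$$
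and
$$\check\phi-\phi=N^{-1}\Big\{\sum_iX_i^\top A_iu_i+\sum_iX_i^\top\epsilon_i-\phi\Big\}.\tag{A.2}$$
Also $\mathbb EU=n^{-1}\sum_ir_i^\top u_i$ and $\mathbb E\Delta=-n^{-1}\sum_iL^\top r_i$.

We use two expressions for $K_i$. With $W,W'$ independent draws from $\hat\pi_i$,
$$\nu^\top K_i\nu=\tfrac12\hat{\mathbb E}_i\|J\{Z(W)-Z(W')\}\nu\|^2=\min_m\hat{\mathbb E}_i\|J\{Z(W)\nu-m\}\|^2 .$$

The following published result replaces the overlap assumption.

**Lemma A.1** (Stewart 1989; Todd 1990). *If $B$ has full column rank, there is a constant $C_B$ such that $\|(B^\top\Lambda B)^{-1}B^\top\Lambda\|\le C_B$ for all positive definite diagonal matrices $\Lambda$.*

By continuity, the bound extends to nonnegative diagonal $\Lambda$ for which $B^\top\Lambda B$ is invertible.

### A.2 Proof of Theorem 2.1

Suppose $g_i$ solves (2.4) and $K_iv=0$. Then $D_iv=0$ on $\mathbb S_i$, so $\xi^\top v=\hat{\mathbb E}_i[g_i^\top Zv]=\hat{\mathbb E}_i[g_i^\top D_iv]=0$. Hence (i) implies (ii). Conversely, $\hat{\mathbb E}_iD_i=0$ and $\hat{\mathbb E}_i[Z^\top D_i]=K_i$, so under (ii) the function (2.5) is a solution.

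In the static model, $K_iv=0$ if and only if $\operatorname{diag}(w-w')v$ is a constant vector for all $w,w'\in\mathbb S_i$. If $\mathbb S_i=\{w,\mathbf 1-w\}$, this means $v\propto2w-\mathbf 1$, and (ii) becomes $\xi^\top w=1/2$.

Otherwise, let $t$ be a period in which the paths do not all agree. Some non-complementary pair of paths differs at $t$. Indeed, if a complementary pair does, then a third path exists. It differs at $t$ from one member of the pair and is complementary to neither.

For a non-complementary pair, $\operatorname{diag}(w-w')v$ has a zero entry. If it is constant it vanishes, and so $v_t=0$. The null space of $K_i$ therefore consists of the vectors supported on the periods in which all paths agree. This proves that (ii) and (iii) are equivalent. ∎

### A.3 Proof of Theorem 3.1

Let $\phi$ attain the minimum defining $\bar\delta_y$. Then $\phi$, the $u_i$, $\bar\delta_y$ and $\bar\delta_\pi$ are bounded. An average of unit-level variables with bounded second moments has variance at most $Cn^{-2}\sum_{i,j}\rho_{ij}$. By Chebyshev's and the Cauchy–Schwarz inequalities,
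$$U=O_{\mathbb P}(\bar\delta_\pi\bar\delta_y+n^{-q/2}),\qquad \Delta=O_{\mathbb P}(\bar\delta_\pi+n^{-q/2}),\qquad N/n=\bar H+O_{\mathbb P}(n^{-q/2}).$$
By (A.2), $\check\phi-\phi=O_{\mathbb P}(\bar\delta_y+n^{-q/2})$. The rate follows from (A.1).

For inference, let $\phi^\circ=\bar H^{-1}n^{-1}\sum_i\mathbb E[X_i^\top Y_i]$ and $\tilde Y_i=JY_i-X_i\phi^\circ$. Define
$$\mathcal V_i=(g_i+X_i\bar H^{-1}\mathbb E\Delta)^\top\tilde Y_i .\tag{A.3}$$
We have $\phi^\circ-\phi=O(\bar\delta_y)$ and $\sum_i\mathbb E[X_i^\top\tilde Y_i]=0$. By independence,
$$\check\phi-\phi^\circ=\bar H^{-1}\frac1n\sum_iX_i^\top\tilde Y_i+O_{\mathbb P}(n^{-1}),\qquad \Delta-\mathbb E\Delta=O_{\mathbb P}(n^{-1/2}).$$
Therefore
$$\hat\tau=\ell^\top\phi^\circ+\frac1n\sum_ig_i^\top\tilde Y_i+\Delta^\top(\check\phi-\phi^\circ)=\ell^\top\phi^\circ+\frac1n\sum_i\mathcal V_i+O_{\mathbb P}(n^{-1}).$$
The centering satisfies
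$$\ell^\top\phi^\circ+\frac1n\sum_i\mathbb E\mathcal V_i-\tau^*=\mathbb EU+(\mathbb E\Delta)^\top(\phi^\circ-\phi)=O(\bar\delta_\pi\bar\delta_y)=o(n^{-1/2}).$$
The $\mathcal V_i$ have bounded fourth moments, so Lyapunov's central limit theorem applies.

Finally, $nN^{-1}\Delta-\bar H^{-1}\mathbb E\Delta$ and $\check\phi-\phi^\circ$ are $o_{\mathbb P}(1)$. Hence $n^{-1}\sum_i(\hat{\mathcal V}_i-\mathcal V_i)^2=o_{\mathbb P}(1)$, and
$$\hat\sigma^2=\frac1n\sum_i\mathbb E\mathcal V_i^2-\Big(\frac1n\sum_i\mathbb E\mathcal V_i\Big)^2+o_{\mathbb P}(1)\ge\frac1n\sum_i\operatorname{Var}(\mathcal V_i)+o_{\mathbb P}(1).$$
This gives the coverage claim. ∎

### A.4 Proof of Theorem 3.2: upper bound

Write $G=n^{-2}\sum_i\|g_i(W_i)\|^2$.

**Lemma A.2.** *Suppose units are independent, $\|\phi\|\le1$, $\|u_i\|\le b\le1$ and $\operatorname{Var}(\epsilon_i\mid W_i)\preceq CI$. For any designs and any weights:*

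*(a) $\mathbb E[\{\Delta^\top(\check\phi-\phi)\}^2\mid W_1,\dots,W_n]\le C(b^2\|\Delta\|^2+\Delta^\top N^{-1}\Delta)$.*

*(b) $\Delta^\top N^{-1}\Delta\le2\ell^\top N^{-1}\ell+2G$, and $\mathbb E[\ell^\top N^{-1}\ell]\le C\omega_0(\pi)^2$.*

*(c) $\mathbb E(\hat\tau-\tau^*)^2\le C\{(bn^{-1}\sum_i\|r_i\|)^2+\mathbb EG+\omega_0(\pi)^2\}$.*

*Proof.* (a) Let $n_w$ be the number of units with path $w$, and $\bar u_w$ the average of their $u_i$ (zero if $n_w=0$). Apply Lemma A.1 to the matrix stacking all the $X(w)$ and $I$, with weights $n_w$ and $1$. This gives
$$\Big\|N^{-1}\sum_iX_i^\top A_iu_i\Big\|=\Big\|N^{-1}\sum_wn_wX(w)^\top A(w)\bar u_w\Big\|\le Cb .$$
The other two terms in (A.2) contribute at most
$$C\Delta^\top N^{-1}(N-I)N^{-1}\Delta+\Delta^\top N^{-2}\Delta\le C\Delta^\top N^{-1}\Delta$$
to the conditional second moment.

(b) Let $\mathbf X$ stack the $X_i$. The first claim follows from the definition of $\Delta$ and the inequality $\mathbf X(I+\mathbf X^\top\mathbf X)^{-1}\mathbf X^\top\preceq I$.

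For the second, put $\Gamma=\sum_w(1+\mathbb En_w)/(1+n_w)$. Since $\sum_wn_w=\sum_w\mathbb En_w$, we have $\Gamma\ge1$. Since $\sum_wX(w)^\top X(w)\preceq CI$,
$$\mathbb EN\preceq I+\Gamma\sum_w(1+n_w)X(w)^\top X(w)\preceq C\Gamma N .$$
Thus $\ell^\top N^{-1}\ell\le C\Gamma\omega_0(\pi)^2$. Each $n_w$ is a sum of independent Bernoulli variables, so
$$\mathbb E\frac1{1+n_w}=\int_0^1\mathbb E[s^{n_w}]\,ds\le\int_0^1e^{-(1-s)\mathbb En_w}\,ds\le\min(1,1/\mathbb En_w).$$
Hence $\mathbb E\Gamma\le2^{T+1}$.

(c) By independence,
$$\mathbb EU^2\le\Big(\frac bn\sum_i\|r_i\|\Big)^2+C\,\mathbb EG,\qquad \mathbb E\|\Delta\|^2\le\Big(\frac1n\sum_i\|r_i\|\Big)^2+C\,\mathbb EG .$$
Combine these with (a), (b) and (A.1). ∎

**Lemma A.3.** *For the weights (3.3), let $\hat r_i=\hat{\mathbb E}_i[A^\top g_i]-\bar\xi$. Then*
$$\frac bn\sum_i\|\hat r_i\|+\frac1n\Big(\sum_i\hat{\mathbb E}_i\|g_i\|^2\Big)^{1/2}=\omega(b),\qquad \max_i\hat{\mathbb E}_i\|g_i\|\le C .$$

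*Proof.* The case $b=0$ is trivial. Otherwise, multiply the stationarity condition by $\nu_i^\top$ and sum over $i$. Complementary slackness gives $\omega(b)=\eta_0+b^2\sum_i\eta_i$.

Write $g_i=D_iv_i$, where $v_i=(K_i+\kappa_iI)^+\xi$, or $v_i=0$ if $\eta_0=0$. By stationarity, $v_i-n\eta_0\nu_i$ lies in the null space of $K_i$. Hence
$$\hat r_i=(0,K_iv_i-\xi)=(0,-n\eta_i\nu_i),\qquad \sum_i\hat{\mathbb E}_i\|g_i\|^2=\sum_iv_i^\top K_iv_i=n^2\eta_0^2 .$$
Since $\eta_i\|\nu_i\|=\eta_ib$, the identity follows.

For the second claim, we may assume $\eta_0>0$. First let $\kappa_i>0$. Let $B$ stack the identity and the matrices $J\{Z(w)-Z(w')\}$ over all ordered pairs $(w,w')$. Let $\Lambda$ give these blocks the weights $\kappa_i$ and $\hat\pi_i(w)\hat\pi_i(w')/2$. Then $B^\top\Lambda B=K_i+\kappa_iI$.

By the transpose of Lemma A.1, $\|\Lambda Bv_i\|\le C_B\|\xi\|\le C_B$. The matrix $B$ does not depend on the design. For fixed $w$, the $(w,w')$ blocks of $\Lambda Bv_i$ sum over $w'$ to $\hat\pi_i(w)g_i(w)/2$. Therefore $\sum_w\hat\pi_i(w)\|g_i(w)\|\le C$.

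If $\kappa_i=0$, then $\xi\in\operatorname{range}(K_i)$, and the bound follows by letting $\kappa\downarrow0$. ∎

Now take a law in $\mathcal P(a,b)$. By Lemma A.3,
$$\|r_i\|\le\|\hat r_i\|+Ca\,\hat{\mathbb E}_i\|g_i\|\le\|\hat r_i\|+Ca .$$
So $bn^{-1}\sum_i\|r_i\|\le\omega(b)+Cab$. Since $\hat\pi_i/2\le\pi_i\le3\hat\pi_i/2$, we also have $\mathbb EG\le\frac32\omega(b)^2$ and $\omega_0(\pi)^2\le2\omega_0^2$. Lemma A.2(c) gives the upper bound. ∎

### A.5 Proof of Theorem 3.2: lower bound

We use Le Cam's two-point argument. Suppose $P_0$ and $P_1$ are mixtures of laws in the class, on which $\tau^*$ equals $t_0$ and $t_1$ respectively. If $\mathrm{KL}(P_1,P_0)\le1$, Pinsker's inequality bounds their total variation distance by $2^{-1/2}$. The minimax risk is then at least $c(t_1-t_0)^2$.

For $\theta=(\theta_i)$, let $P_\theta$ be the mixture in which $W_i\sim\hat\pi_i$, $\alpha_i\sim N(0,R^2)$ and $\epsilon_i\sim N(0,J)$ are all independent, and
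$$Y_i=\alpha_i\mathbf 1+\mu_i+Z(W_i)\tau_i+\epsilon_i .$$
Given $W_i$, the variables $JY_i$ and $\mathbf 1^\top Y_i$ are independent and Gaussian. Hence
$$\mathrm{KL}(P_\theta,P_0)\to\frac12\sum_i\hat{\mathbb E}_i\|A\theta_i\|^2\qquad\text{as }R\to\infty .\tag{A.4}$$
Put $C_0=1+\max_w\|Z(w)\|$. It suffices to obtain each of the three terms separately.

*The term $\omega_0^2$.* Assume $\omega_0>0$. Let $\hat N=I+\sum_i\hat{\mathbb E}_i[X^\top X]$, $\phi=\hat N^{-1}\ell/\omega_0$ and $\theta_i=L\phi$. Then $\phi^\top\hat N\phi=1$. So $\|\phi\|\le1$, the limit in (A.4) is at most $1/2$, and $\tau^*=\omega_0$.

*The term $\omega(b)^2$.* Let $(\nu_i)$ solve (3.2), and take $\theta_i=u_i=C_0^{-1}(-J\hat{\mathbb E}_i[Z]\nu_i,\ \nu_i)$. Then $\|u_i\|\le b$ and $A(w)\theta_i=D_i(w)\nu_i/C_0$. The limit in (A.4) is at most $1/2$, and $\tau^*=\omega(b)/C_0$.

*The term $a^2b^2$.* Let $h_i(w)=\{Z(w)-\hat{\mathbb E}_iZ\}\xi/(2C_0)$. Its entries $h_{it}$ lie in $[-1,1]$ and have mean zero under $\hat\pi_i$. Independently for each unit, draw $(t,s)$ uniformly from $\{1,\dots,T\}\times\{\pm1\}$. Set
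$$\pi_i=\hat\pi_i(1+sa\,h_{it}),\qquad Y_i=sb\,\mathbf e_t\ \text{ whatever the treatment}.$$
Every resulting law is in $\mathcal P(a,b)$ and has $\tau^*=0$.

Under the mixture of these laws, units are independent, $W_i\sim\hat\pi_i$, $\operatorname{Var}(Y_i\mid W_i)\preceq b^2I$, and
$$\mathbb E[Y_i\mid W_i=w]=\frac{ab}T\,h_i(w).$$
This has the form (2.1), with $\tau_i=ab\,\xi/(2C_0T)$ and $\|\theta_i\|\le b$. So the mixture is itself the observed law of a member of $\mathcal P(0,b)$. That member has $\tau^*=ab\|\xi\|^2/(2C_0T)\ge c\,ab$. The two hypotheses generate identical data, and the bound follows. ∎

### A.6 Proof of Theorem 3.3

*Sufficiency.* First, $\omega_0\le\omega(1)$. To see this, take the vector $L\phi$ from the first construction in A.5, and let every $\nu_i$ be its treatment component. Then $\|\nu_i\|\le1$ and $\nu_i^\top K_i\nu_i\le\hat{\mathbb E}_i\|X\phi\|^2$. So $(\nu_i)$ is feasible in (3.2) with $b=1$, and has value $\omega_0$.

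Use the weights (3.3) with $b=1$ if $G\le\omega(1)$, and use $g_i=0$ otherwise. Under a correct design, $\mathbb P(G>\omega(1))\le\omega(1)\to0$ by Lemma A.3 and Markov's inequality. Theorem 3.2 then gives consistency.

Under a correct outcome model, $u_i=0$. Condition on $W_1,\dots,W_n$. By (A.1) and Lemma A.2(a,b), the conditional mean squared error is at most $C\{\omega(1)+\ell^\top N^{-1}\ell\}$ in either case. Its expectation is at most $C\{\omega(1)+\omega_0(\pi)^2\}\to0$.

*Necessity.* Consistency along every sequence in a class implies uniform consistency over the class, and hence consistency under mixtures. If $\omega(1)\not\to0$, the second construction in A.5 with $b=1$ rules this out.

It remains to treat bounded second moments, assuming $\omega_0\to0$. Let $(\nu_i)$ solve (3.2) with $b=1$. Put
$$z_i(w)=\frac{\{Z(w)-\hat{\mathbb E}_iZ\}\nu_i}{4C_0},\qquad f_i(w)=\frac{\mathbf 1^\top z_i(w)}T .$$
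Then $|f_i|\le1/2$ and $\hat{\mathbb E}_if_i=0$. Draw independent uniform signs $s_i$, and set
$$\pi_i=\hat\pi_i(1+s_if_i),\qquad Y_i=s_i\mathbf 1+\epsilon_i,\qquad \epsilon_i\sim N(0,J).$$
Each resulting law satisfies the outcome model, with $\tau^*=0$ and $\omega_0(\pi)^2\le2\omega_0^2\to0$. Under their mixture $P_0$, we have $W_i\sim\hat\pi_i$ and $\mathbb E[Y_i\mid W_i]=f_i(W_i)\mathbf 1$.

Obtain $P_1$ from $P_0$ by adding $Jz_i(W_i)$ to $Y_i$. Under $P_1$, $\mathbb E[Y_i\mid W_i]=z_i(W_i)$. So $P_1\in\mathcal P(0,1)$, with $\tau^*=\omega(1)/(4C_0)$.

Under both laws, $JY_i$ is Gaussian given $W_i$ and conditionally independent of $\mathbf 1^\top Y_i$. The law of $(W_i,\mathbf 1^\top Y_i)$ is the same under both. Therefore
$$\mathrm{KL}(P_1,P_0)=\frac1{32C_0^2}\sum_i\nu_i^\top K_i\nu_i\le1 .$$
All second moments are bounded, so double robustness again forces $\omega(1)\to0$. ∎

### A.7 Proof of Theorem 3.4

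The matrix $\hat{\mathbb E}_iQ_i$ has range $\mathbf 1^\perp$, so $\hat{\mathbb E}_i[Q_iD_i^Q]=0$. It follows that
$$\nu^\top K_i^Q\nu=\min_m\hat{\mathbb E}_i[(Z\nu-m)^\top Q_i(Z\nu-m)],$$
and hence $cK_i\preceq K_i^Q\preceq CK_i$. By Condition R, $v_i=(K_i^Q)^+\xi$ is bounded, $K_i^Qv_i=\xi$, and $c\le V_n\le C$. The weights (3.4) are thus bounded solutions of (2.4). They satisfy $\hat{\mathbb E}_i[g_i^\top Q_i^+g_i]=\xi^\top v_i$.

*Upper bound.* The rate conditions imply $a_n\to0$. Uniformly over the class, $\|r_i\|\le Ca_n$, so
$$|\mathbb EU|\le Ca_nb_n,\qquad n\operatorname{Var}(U)\le(1+a_n)V_n+Cb_n^2,\qquad \mathbb E\|\Delta\|^2\le C(a_n^2+n^{-1}).$$
By Hoeffding's inequality applied to the entries of $N$, we have $N\succeq cnI$ outside an event of exponentially small probability. On that event we use $N\succeq I$ and $\|\Delta\|\le C$. Lemma A.2(a) gives
$$\mathbb E\{\Delta^\top(\check\phi-\phi)\}^2\le C(b_n^2+n^{-1})(a_n^2+n^{-1})+Ce^{-cn}=o(n^{-1}).$$
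By (A.1) and Minkowski's inequality, $n\,\mathbb E(\hat\tau-\tau^*)^2\le V_n+o(1)$.

*Lower bound.* Use the mixtures $P_\theta$ of A.5, now with $\epsilon_i\mid W_i\sim N(0,Q_i(W_i)^+)$. Take $\theta_i=s(-M_iv_i,\ v_i)$ for a scalar $s$. For $|s|\le cb_n$ these are mixtures of laws in $\mathcal P^Q(0,b_n)$, and $\tau^*=sV_n$.

Since $A(w)\theta_i=sD_i^Q(w)v_i$, the Fisher information for $s$ is free of $s$ and tends to $\sum_iv_i^\top K_i^Qv_i=nV_n$ as $R\to\infty$. Give $s$ the squared-cosine prior on $[-cb_n,cb_n]$, whose Fisher information is $Cb_n^{-2}$.

The van Trees inequality (Gill and Levit 1995) bounds the Bayes risk for $s$ below by the reciprocal of the sum of these two informations. Letting $R\to\infty$, every estimator satisfies
$$\sup_{\mathcal P^Q(a_n,b_n)}n\,\mathbb E(\tilde\tau-\tau^*)^2\ge\frac{nV_n^2}{nV_n+Cb_n^{-2}}=V_n-o(1).\qquad∎$$

### A.8 Proof of Proposition 3.1

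Write $\sigma_t=2w_t-1$. Given $W_i=w$, let $Y_i$ take the value $y\in\{\pm1\}^2$ with probability $\{1+y^\top f_i(w)\}/4$. This is a distribution with mean $f_i(w)$ whenever $|f_{i1}(w)|+|f_{i2}(w)|\le1$. Draw independent uniform signs $s_i$, and consider two families:
$$\text{(I)}\quad \pi_i(w)=\frac{1+s_i\sigma_1\sigma_2/2}4,\qquad f_{it}(w)=\frac{(1+2s_i)\sigma_t}8;$$
$$\text{(II)}\quad \pi_i(w)=\frac{1+s_i(\sigma_1+\sigma_2)/4}4,\qquad f_{it}(w)=\frac{s_i}2 .$$
Both satisfy (2.1) and have all path probabilities at least $1/8$. In (I), all one-period probabilities equal $1/2$, and $\tau^*=n^{-1}\sum_i(1+2s_i)/4\to1/4$ in probability. In (II), model (1.1) holds with $\tau^*=0$.

After averaging over $s_i$, in both families $W_i$ is uniform and $\mathbb E[Y_{it}\mid W_i=w]=(\sigma_1+\sigma_2)/8$. The conditional law of $Y_i$ is affine in its mean, so the two mixtures coincide. No estimator can converge to both $1/4$ and $0$. ∎
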